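\documentclass[11pt,reqno,twoside]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\ox}{\otimes}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\Op}{\mathscr{O}}
\newcommand{\Pb}{\mathscr{P}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Sal}{\mathrm{Sal}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tl}{\triangleleft}
\newcommand{\Be}{B^{\underline{e}}}

\title[Braided braces and Hopf actions]{Braided braces and Hopf actions without semisimplicity}
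\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the braided Hochschild cochains of an algebra, in any closed linear braided category, carry an action of an explicit braided operad whose components are finite free resolutions over the braid groups. This refines braided commutativity to a braided form of Deligne's conjecture. We then compute the braided Hochschild cohomology of a smash product $A\ast E$ for every Hopf algebra $E$ with bijective antipode. For finite dimensional $E$ it is the tensor product of $H^\bullet(E,k)$ and $HH^\bullet(A,A\ast E)$, compatibly with the Yetter-Drinfeld structure and all higher operations. We give applications to deformation theory and to cocycle twists.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, and let $B$ be an algebra in a $k$-linear braided monoidal category $\Z$ with direct sums and inner homs. The braided Hochschild complex $C^\bullet_c(B)$ is obtained from the usual Hochschild complex by using inner homs, and inserting the braiding whenever a cochain moves past an argument. Its cohomology is denoted $H^\bullet_c(B)$. The basic example is a smash product $B=A\ast E$, viewed in the category $YD^E_E$ of Yetter-Drinfeld modules over a Hopf algebra $E$.

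Building on work of Baez \cite{baez}, Negron \cite{N} proved two theorems about this cohomology. First, when $\Z=H\mathrm{mod}$ for a quasitriangular Hopf algebra $H$, the algebra $H^\bullet_c(B)$ is braided commutative, as are its relative versions. Second, for finite dimensional $E$ the $E$-relative cohomology of $A\ast E$ is $HH^\bullet(A,A\ast E)$, and the resulting \emph{comparison map}
\begin{equation}\label{eq:comp}
HH^\bullet(A,A\ast E)\to H^\bullet_c(A\ast E)
\end{equation}
is an isomorphism if $E$ is semisimple and cosemisimple. For finite groups in characteristic $0$ the latter result is attributed in \cite{N} to Schedler and Witherspoon.

We strengthen both theorems. The homotopy which proves braided commutativity turns out to be the first in a coherent system, indexed by resolutions for the braid groups $\Br_n$.

\begin{theorem}[=\ref{thm:deligne}/\ref{prop:sharp}]\label{thm:A}
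There is a dg braided operad $\Pb$, generated by a cup product and brace operations, with the following properties.
\begin{enumerate}
\item Each $\Pb(n)$ is a finite resolution of the trivial module by finitely generated free $k\Br_n$-modules.
\item For every $\Z$ and $B$ as above, $\Pb$ acts on $C^\bullet_c(B)$. When $\Z=H\mathrm{mod}$ the action preserves all relative subcomplexes.
\item When $\Z=H\mathrm{mod}$ one obtains explicit operations
\[
H_\ast\big(\Br_n;C^\bullet_c(B)^{\ox n}\big)\to H^\bullet_c(B).
\]
For every finite dimensional $X$ in $\Z$ there is an algebra $B$, with a copy of $X$ among its $1$-cocycles, for which these operations are jointly injective on $\bigoplus_{n\geq 1}H_\ast(\Br_n;(\Sigma^{-1}X)^{\ox n})$.
\end{enumerate}
\end{theorem}

Braided commutativity is the part of (1) and (2) which concerns $H^0(\Pb(2))$. Our second theorem computes the target of \eqref{eq:comp} with no semisimplicity, cosemisimplicity or finiteness assumption. For infinite dimensional $E$ we keep the definition $H^\bullet_c(B)=\Ext^\bullet_{\Be}(B,B)$ of \cite{N}, so that cochains are arbitrary linear maps.

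\begin{theorem}[=\ref{thm:strict}/\ref{cor:kunneth}/\ref{thm:split}]\label{thm:B}
Let $E$ be a Hopf algebra with bijective antipode and let $A$ be an $E$-module algebra.
\begin{enumerate}
\item There is an isomorphism of dg algebras
\[
C^\bullet_c(A\ast E)\cong C^\bullet(A\ox E^{op},A\ast E)
\]
with an ordinary Hochschild complex, where $E^{op}$ acts on the coefficients through the counit.
\item There is an isomorphism of graded algebras
\[
H^\bullet_c(A\ast E)\cong\Hom_k\big(H_\bullet(E,k),HH^\bullet(A,A\ast E)\big).
\]
For $A\neq 0$, the map \eqref{eq:comp} is bijective if and only if $H^{>0}(E,k)=0$.
\item For finite dimensional $E$ there is an isomorphism of algebras in $YD^E_E$
\[
H^\bullet_c(A\ast E)\cong H^\bullet(E,k)\ox HH^\bullet(A,A\ast E),
\]
with trivial Yetter-Drinfeld structure on the first factor. It is induced by a zigzag of quasi-isomorphisms of $\Pb$-algebras.
\end{enumerate}
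\end{theorem}

In particular cosemisimplicity is irrelevant to the comparison map. One would like to add that, for finite dimensional $E$, the map is bijective \emph{only} when $E$ is semisimple. We do not prove this in general. By (2) it is equivalent to the nonvanishing of $H^{>0}(E,k)$ for nonsemisimple $E$, which would follow from the finite generation conjecture of Etingof and Ostrik \cite{EO}. We verify it for graded $E$ in Section \ref{sect:conseq}. There we also remove cosemisimplicity from the deformation theorem of \cite{N}, and prove a claim about twists which was stated in \cite{N} without proof.

Let us indicate what was known. For vector spaces, braces and the product on the bar construction go back to \cite{GJ,GV}, and the solution of Deligne's conjecture by braces to \cite{KS,MS}; see also \cite{young}. He, Li and Li \cite{HLL} constructed twisted braces on $C^\bullet(A,A\ast G)$ for a group $G$, and abstract braided multi-brace algebras appear in \cite{JR}. The duoidal Deligne theorem of Batanin and Markl \cite{BM} and Lurie's theory of centers \cite[\S5.3]{HA} produce $E_2$-type structures in great generality, and we claim no novelty for the bare existence of such a structure. What Theorem \ref{thm:A} adds is a small explicit model in the braided setting, with formulas for the operations and a proof of their nontriviality. Theorem \ref{thm:B} appears to be new beyond the cases treated in \cite{N}. In degree $0$ it is related to the description of the full center of an algebra as a one-sided center \cite{davydov,LW}.

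\setcounter{tocdepth}{1}
\tableofcontents

\section{Background}

\subsection{Conventions}
We suppress associators. Complexes are cohomologically graded, their braiding includes the Koszul sign, and $\Sigma$ lowers degrees by one. Antipodes are bijective and $\Delta(w)=w_1\ox w_2$. As in \cite{N}, the braiding is written
\[
c(m\ox n)=r^jn\ox r_jm.
\]
In $H\mathrm{mod}$ this is the action of the $R$-matrix. In a general $\Z$, formulas with elements abbreviate identities between morphisms, and the expression above stands for $c$. An \emph{invariant} element is a morphism from the unit object.

\subsection{Inner homs}
For $f\in\uHom(M,M')$ and $g\in\uHom(N,N')$ put
\[
\sR_N(f)(m\ox n)=f(m)\ox n,\qquad \sL_M(g)(m\ox n)=r^jm\ox (r_jg)(n).
\]
These formulas define morphisms $\sR_N$ and $\sL_M$ between inner homs. We omit subscripts which are clear from context.

\begin{lemma}\label{lem:LR}
\begin{enumerate}
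\item $\sL$ and $\sR$ preserve composition, and send a morphism of $\Z$ to its usual tensor product with an identity. Also $\sL_M\sL_N=\sL_{M\ox N}$, $\sR_N\sR_M=\sR_{M\ox N}$ and $\sL_M\sR_N=\sR_N\sL_M$.
\item $\sL(g)\sR(f)=\sR(r^jf)\sL(r_jg)$. In particular $\sL(g)\sR(f)=\sR(f)\sL(g)$ if $f$ or $g$ is invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
After passing to adjoint morphisms, each identity is an instance of the hexagon axioms and naturality of $c$. For example, both sides of (2) are adjoint to the morphism which braids $g$ past $f\ox m$ and then evaluates twice.
\end{proof}

\subsection{Smash products}\label{sect:smash}
The braiding on $YD^E_E$ is $m\ox n\mapsto n_0\ox m\cdot n_1$. For finite dimensional $E$ this is the module category of the Drinfeld double $D$. If $A$ is a left $E$-module algebra, then $B=A\ast E$ is an algebra in $YD^E_E$ with action $b\cdot w=S(w_1)bw_2$ and coaction $aw\mapsto aw_1\ox w_2$.

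For Yetter-Drinfeld modules $N$ and $N'$, the space $\Hom_k(N,N')$ is a right $E$-module by $(g\cdot w)(n)=g(n\cdot S^{-1}(w_2))\cdot w_1$. Thus $(g\cdot w_1)(n\cdot w_2)=g(n)\cdot w$. We have
\[
\sL_M(g)(m\ox n)=m_0\ox(g\cdot m_1)(n).
\]
For finite dimensional $E$ this space is the inner hom. In general it need not be a comodule. However, the braiding formula is $E$-linear and natural for an arbitrary $E$-module in its first argument. So $\sL_M$ is always defined and $E$-linear, and Lemma \ref{lem:LR}(1) still holds.

\subsection{Bar constructions and braid groups}\label{sect:braid}
For a dg algebra $C$, possibly without unit, $\BB C$ is the tensor coalgebra on $\Sigma C$. Its differential $d_\BB$ is the coderivation with components
\[
[f]\mapsto-[df],\qquad [f|g]\mapsto(-1)^{|f|+1}[fg].
\]
We let $p:\BB C\to\Sigma C$ be the projection, and $\Omega$ the nonunital cobar construction. The counit $\Omega\BB C\to C$ is a quasi-isomorphism \cite[Ch.~2]{LV}.

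The \emph{Salvetti complex} $\Sal_n$ is the free right $k\Br_n$-module on symbols $e_\lambda$, where $\lambda=(\lambda_1,\dots,\lambda_r)$ is a composition of $n$ and $|e_\lambda|=r-n$. If $\lambda'$ is obtained by splitting one part of $\lambda$ as $(a,b)$, the corresponding component of the differential is
\[
e_\lambda\mapsto\pm e_{\lambda'}\textstyle\sum_w(-1)^{\ell(w)}T_w.
\]
Here $w$ runs over the $(a,b)$-unshuffles of that block, and $T_w$ is the positive braid lifting $w$. The signs are chosen so that any two splittings anticommute, and all such choices give isomorphic complexes. We use the theorem that $\Sal_n$ is a free resolution of the trivial module $k$ \cite{salvetti,squier}.

For a complex $X$ in $\Z$, let $U(X)$ be the tensor algebra on $\Sigma X$. It is a dg Hopf algebra in $\Z$ with $\Sigma X$ primitive. Its coproduct is the sum of the positive lifts of unshuffles, and the shift multiplies each crossing by $-1$. Hence
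\begin{equation}\label{eq:cobar}
\Omega U(X)=\bigoplus_{n\geq1}\Sal_n\ox_{k\Br_n}X^{\ox n}.
\end{equation}
This observation is made, in dual form, in \cite{ETW,KaS}. When $\Z=H\mathrm{mod}$, the cohomology of the $n$-th summand is the hyperhomology $H_\ast(\Br_n;X^{\ox n})$.

Finally, let $\mathscr S$ be the category of sequences $(M_n)_{n\geq0}$ of right $k\Br_n$-modules. We call $n$ the \emph{weight}. Induction from $\Br_a\times\Br_b$ to $\Br_{a+b}$ gives an exact tensor product, under which $\mathscr S$ is braided and has inner homs. Let $Y$ be $k$ in weight $1$. Then $Y^{\ox n}$ is the regular module in weight $n$, and the braiding identifies its endomorphism algebra with $k\Br_n$.

\section{Braided Hochschild cochains as a multiplicative operad}

In this section we place the absolute and relative cochains in one family of operads. The additional members of this family will be needed for smash products.

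\subsection{Multiplicative operads in $\Z$}

\begin{definition}
An \emph{operad in $\Z$} consists of objects $\Op(n)$ for $n\geq0$, morphisms $\circ_i:\Op(m)\ox\Op(n)\to\Op(m+n-1)$ for $1\leq i\leq m$, and an invariant identity $id\in\Op(1)$. For $g\in\Op(n)$ we require
\begin{align}
(f\circ_ig)\circ_{i+l-1}h&=f\circ_i(g\circ_lh)&&(1\leq l\leq n),\label{eq:seq}\\
(f\circ_lh)\circ_ig&=(f\circ_ir^jg)\circ_{l+n-1}r_jh&&(i<l).\label{eq:par}
\end{align}
It is \emph{multiplicative} if it comes with invariants $\mu\in\Op(2)$ and $e\in\Op(0)$ such that $\mu\circ_1\mu=\mu\circ_2\mu$ and $\mu\circ_1e=\mu\circ_2e=id$.
\end{definition}

Since $\mu$ and $e$ are invariant, a multiplicative operad is cosimplicial just as in the classical case. The cofaces on $\Op(n)$ are $\delta^0f=\mu\circ_2f$, $\delta^if=f\circ_i\mu$ for $1\leq i\leq n$, and $\delta^{n+1}f=\mu\circ_1f$. We let $C(\Op)$ be the complex with $\Op(n)$ in degree $n$, and with
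\begin{equation}\label{eq:dcup}
df=(-1)^{|f|+1}\textstyle\sum_i(-1)^i\delta^if,\qquad f\cup g=(-1)^{|f||g|}(\mu\circ_1f)\circ_{|f|+1}g.
\end{equation}
We use the same signs for ordinary Hochschild cochains.

For an algebra $B$ in $\Z$, Lemma \ref{lem:LR} shows that
\[
\Op_B(n)=\uHom(B^{\ox n},B),\qquad f\circ_ig=f\,\sL_{B^{\ox i-1}}\sR_{B^{\ox|f|-i}}(g)
\]
is a multiplicative operad. We define $C^\bullet_c(B)=C(\Op_B)$. For $\Z=H\mathrm{mod}$ this is exactly the dg algebra of \cite[Definition 3.4, Proposition 5.2]{N}.

\subsection{Coalgebras and relative cochains}\label{sect:corings}
Take $\Z=H\mathrm{mod}$, and let $({}_B\Z_B,\ox_B)$ be the monoidal category of $B$-bimodules in $\Z$. Such a bimodule is a right module over the braided enveloping algebra $\Be$, by $m(b\ox b')=(r^jb)(r_jm)b'$. The $\Be$-linear maps $M\to N$ are those with
\begin{equation}\label{eq:lin}
f(mb)=f(m)b,\qquad f(bm)=(r^jb)(r_jf)(m).
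\end{equation}
They form an object $\uHom_B(M,N)$ of $\Z$, whose invariants are the morphisms in ${}_B\Z_B$ \cite[Lemmas 3.9, 3.14]{N}.

The first relation in \eqref{eq:lin} shows that $\sR(f)$ descends to tensor products over $B$. The second does the same for $\sL(g)$, since
\[
\sL(g)(mb\ox n)=(r^jm)(r^lb)\ox(r_lr_jg)(n)
\]
and $\sL(g)(m\ox bn)=r^jm\ox(r^lb)(r_lr_jg)(n)$. The descended maps again satisfy \eqref{eq:lin}, and $\sL_B$ and $\sR_B$ become identities. Thus Lemma \ref{lem:LR} holds for $\uHom_B$ and $\ox_B$.

\begin{proposition}\label{prop:coring}
Let $(Q,\Delta,\epsilon)$ be a coalgebra in ${}_B\Z_B$, and write $Q^n$ for its tensor powers over $B$. Then
\[
\Op^Q(n)=\uHom_B(Q^{n+1},B)
\]
is a multiplicative operad in $\Z$, contravariantly functorial in $Q$. Its cofaces are dual to the maps which apply $\epsilon$ to one factor. For a subalgebra $K\subset B$ in $\Z$ and $Q=B\ox_KB$, it is the suboperad of $\Op_B$ formed by the relative cochains $C^\bullet_{c,K}(B)$.
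\end{proposition}

\begin{proof}
For $g\in\Op^Q(n)$, let $\check g:Q^{n+1}\to Q^2$ be obtained by applying the two outer coactions $Q^{n+1}\to Q\ox_BQ^{n+1}\ox_BQ$ and then $\sL_Q\sR_Q(g)$. By coassociativity, $\check g$ commutes with the outer coactions. By the counit axiom, it is the only such map with $(\epsilon\ox\epsilon)\check g=g$. For $f\in\Op^Q(m)$ set
\[
g_{[i]}=\sL_{Q^{i-1}}\sR_{Q^{m-i}}(\check g),\qquad f\circ_ig=f\,g_{[i]}.
\]
Uniqueness gives $(g\circ_lh)\check{\ }=\check g\,h_{[l]}$, and \eqref{eq:seq} follows.

On each side of \eqref{eq:par}, move all comultiplications so that they are applied first. This is allowed because $\Delta$ is invariant, and by coassociativity the resulting maps agree. It then remains to apply $g$ and $h$ to disjoint groups of factors, in the two possible orders. So \eqref{eq:par} is Lemma \ref{lem:LR}(2).

Take $e=\epsilon$, $id=\epsilon^{\ox2}$ and $\mu=\epsilon^{\ox3}$. The associated maps to $Q^2$ are $\Delta$, the identity and $1\ox\epsilon\ox1$. This gives the remaining axioms and the cofaces. All formulas are natural in $Q$.

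For $Q=B\ox B$, with $\Delta(b\ox b')=b\ox1\ox b'$, we have $Q^{n+1}=B\ox B^{\ox n}\ox B$. Restriction identifies $\Op^Q(n)$ with $\uHom(B^{\ox n},B)$ \cite[Lemma 3.2]{N}. Under this identification $\check g=\sL_B\sR_B(g)$, so $\Op^Q=\Op_B$. Finally, $B\ox B\to B\ox_KB$ is a coalgebra map, and its tensor powers give the projection onto the relative bar resolution.
\end{proof}

\section{Identifications with ordinary Hochschild cohomology}\label{sect:ident}

Fix a Hopf algebra $E$, an $E$-module algebra $A$, $\Z=YD^E_E$ and $B=A\ast E$. In this section $C^n_c(B)=\Hom_k(B^{\ox n},B)$. The formulas \eqref{eq:dcup} involve only $\sL$ and $\sR$, so they make sense for every $E$ by Section \ref{sect:smash}. Put
\[
\tB=A\ox E^{op},
\]
and view $B$ as a $\tB$-bimodule through the algebra map $a\ox w\mapsto\epsilon(w)a$.

\subsection{Untwisting the adjoint action}
The next lemma adapts the familiar untwisting of an inner action \cite[Ch.~7]{Mo}.

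\begin{lemma}\label{lem:untwist}
For $M$ in ${}_B\Z_B$, the formula $m\tl w=w_1(m\cdot w_2)S(w_3)$ defines a right $E$-action which commutes with both actions of $B$. Thus $M$ is a $(\tB,B)$-bimodule, with $(a\ox w)m=a(m\tl w)$. Moreover:
\begin{enumerate}
\item a linear map between two such objects is $\Be$-linear if and only if it is a map of $(\tB,B)$-bimodules;
\item $\tl$ is trivial on $B^{\ox_En}$ for all $n\geq1$;
\item the map $\sigma:\tB\ox M\to B\ox M$ given by
\[
\sigma(a\ox w\ox m)=aw_1\ox(m\cdot w_2)S(w_3)=aw_1\ox S(w_2)(m\tl w_3)
\]
is an isomorphism of $(\tB,B)$-bimodules;
\item $\sL_B(\phi)\sigma=\sigma(id\ox\phi)$ for every right $B$-linear map $\phi:M\to M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
(bmb')\tl w=w_1S(w_2)bw_3(m\cdot w_4)S(w_5)b'w_6S(w_7)=b(m\tl w)b'.
\]
It follows that $(m\tl w)\tl w'=w_1\big((m\cdot w_2)\tl w'\big)S(w_3)=m\tl ww'$.

(1) The two structures determine each other, by $m(aw\ox b)=a(m\tl w_1)w_2b$ and $m\tl w=m(w_1\ox S(w_2))$.

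(2) The diagonal action on $B^{\ox_En}$ telescopes to $m\cdot w=S(w_1)mw_2$.

(3) The map $\sigma$ sends $a\ox w\ox m$ to $a((1\ox m)\tl w)$, so it is a bimodule map. Up to the factor $A$, it is the composite of $w\ox m\mapsto w_1\ox m\tl w_2$ and $w\ox m\mapsto w_1\ox S(w_2)m$. These have inverses $w\ox m\mapsto w_1\ox m\tl S^{-1}(w_2)$ and $w\ox m\mapsto w_1\ox w_2m$.

(4) The right $B$-linear maps form an $E$-submodule of $\Hom_k(M,M')$. So the left side sends $a\ox w\ox m$ to
\[
aw_1\ox(\phi\cdot w_2)(m\cdot w_3)S(w_4)=aw_1\ox(\phi(m)\cdot w_2)S(w_3).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:strict}
There is an isomorphism of dg algebras $C^\bullet_c(B)\cong C^\bullet(\tB,B)$. It carries $C^\bullet_{c,E}(B)$ onto the subalgebra $C^\bullet(A,B)$ of cochains pulled back along $\tB\to A$.
\end{theorem}

\begin{proof}
Consider the augmented bar complexes
\[
P_m=B^{\ox m}\ox B,\qquad\widetilde P_m=\tB^{\ox m}\ox B\qquad(m\geq0).
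\]
In both, the differential $\partial$ is a $(\tB,B)$-bimodule map, and $s(y)=1\ox y$ satisfies $\partial s+s\partial=id$. Define bimodule isomorphisms $\Theta_m:\widetilde P_m\to P_m$ by
\[
\Theta_0=id,\qquad\Theta_{m+1}=\sigma(id\ox\Theta_m).
\]
They commute with $s$. If $\partial\Theta=\Theta\partial$ on $\widetilde P_m$, then there we also have
\[
\partial\Theta s=(id-s\partial)\Theta=\Theta(id-s\partial)=\Theta\partial s.
\]
As $s\widetilde P_m$ generates $\widetilde P_{m+1}$ over $\tB$, induction shows that $\Theta$ is a chain map.

A cochain $g\in C^q_c(B)$ is equivalent to the right $B$-linear map $g^{(0)}:P_q\to B$, $y\ox b\mapsto g(y)b$. Put $g^{(m)}=\sL_{B^{\ox m}}(g^{(0)}):P_{m+q}\to P_m$. Similarly, $G\in C^q(\tB,B)$ gives $G^{(0)}:\widetilde P_q\to B$ and $G^{(m)}=id\ox G^{(0)}$. In both complexes, \eqref{eq:dcup} reads
\begin{equation}\label{eq:both}
(dg)^{(0)}=(-1)^{q+1}\big(\partial g^{(1)}-g^{(0)}\partial\big),\qquad(f\cup g)^{(0)}=(-1)^{|f|q}f^{(0)}g^{(|f|)}.
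\end{equation}
Match $g$ with $G$ when $G^{(0)}=g^{(0)}\Theta_q$. Since $g^{(m+1)}=\sL_B(g^{(m)})$, Lemma \ref{lem:untwist}(4) and induction give $g^{(m)}\Theta_{m+q}=\Theta_mG^{(m)}$ for all $m$. By \eqref{eq:both}, our bijection preserves differentials and products.

The map $\partial g^{(1)}:P_{q+1}\to B$ is the $\Be$-linear extension of $g$ to the bar resolution. By definition, $g$ is $E$-relative when this map factors through $B^{\ox_E(q+2)}=A^{\ox(q+1)}\ox B$. By Lemma \ref{lem:untwist}(2) and the second formula for $\sigma$, the composite
\[
\widetilde P_m\overset{\Theta}{\to}P_m\to A^{\ox m}\ox B
\]
is the projection induced by $\tB\to A$, again by induction on $m$. So $g$ is relative exactly when $G$ is pulled back from $A$.
\end{proof}

Recall that $H_\bullet(E,k)=\mathrm{Tor}^E_\bullet(k,k)$ is a graded coalgebra, with dual $H^\bullet(E,k)$.

\begin{corollary}\label{cor:kunneth}
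There are isomorphisms
\[
H^n_c(B)\cong\bigoplus_{i+j=n}\Hom_k\big(H_i(E,k),HH^j(A,B)\big)
\]
which take the cup product to the convolution product. The comparison map \eqref{eq:comp} is the inclusion of the terms with $i=0$. It is always injective, and for $A\neq0$ it is bijective if and only if $H^{>0}(E,k)=0$.
\end{corollary}

\begin{proof}
The shuffle map, from the tensor product of the normalized bar resolutions of $E^{op}$ and $A$ to that of $\tB$, is a homotopy equivalence of bimodule complexes \cite[X.7]{maclane}. It is comultiplicative, because cutting a shuffle in two produces a shuffle of initial segments and a shuffle of final segments. On normalized cochains we therefore get a quasi-isomorphism of dg algebras
\[
\bar C^\bullet(\tB,B)\to\Hom_k\big(\Gamma,\bar C^\bullet(A,B)\big),
\]
where $\Gamma$ is the normalized bar construction of the augmented algebra $E^{op}$. The target has the untwisted differential, since $E^{op}$ acts on $B$ through the counit. A normalized cochain pulled back from $A$ vanishes on every shuffle involving an element of $E^{op}$, and so lands in the component $i=0$.

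Now take cohomology over the field $k$, and identify $E^{op}$ with $E$ as an augmented algebra by the antipode. The last assertion follows since $1\neq0$ in $HH^0(A,B)$.
\end{proof}

\subsection{The Yetter-Drinfeld and operad structures}
Suppose now that $E$ is finite dimensional. The isomorphism of Theorem \ref{thm:strict} does not display the Yetter-Drinfeld structure. For this we change coalgebras in Proposition \ref{prop:coring}.

The regular module $E$ is a coalgebra in the category of right $E$-modules. The formulas of Proposition \ref{prop:coring}, with ordinary homs, make
\[
\mathscr H(n)=\Hom_E(E^{\ox n+1},k)
\]
a multiplicative operad in vector spaces. Its complex is the standard one for the algebra $H^\bullet(E,k)$. We give $\mathscr H$ the trivial Yetter-Drinfeld structure.

Put $Q_E=B\ox_EB$, so that $C(\Op^{Q_E})=C^\bullet_{c,E}(B)=C^\bullet(A,B)$. The aritywise tensor product $\mathscr H\ox\Op^{Q_E}$ is a multiplicative operad in $\Z$.

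\begin{theorem}\label{thm:split}
There are maps of multiplicative operads in $YD^E_E$
\[
\Op_B\longleftarrow\Op'\longrightarrow\mathscr H\ox\Op^{Q_E}
\]
which are quasi-isomorphisms on the associated complexes, and are compatible with the natural maps from $\Op^{Q_E}$. They induce an isomorphism of graded algebras in $YD^E_E$
\[
H^\bullet_c(B)\cong H^\bullet(E,k)\ox HH^\bullet(A,B).
\]
\end{theorem}

\begin{proof}
Let $V$ be a finite dimensional right $E$-module, and let $M$ be an object of ${}_B\Z_B$ on which $\tl$ is trivial. Let $V\star M$ be $V\ox M$, with the bimodule and comodule structures coming from $M$, and with
\[
(v\ox m)\cdot w=vw_2\ox S(w_1)mw_3.
\]
The coaction takes this element to $vw_3\ox S(w_2)m_0w_4\ox S(w_1)m_1w_5$, which is the Yetter-Drinfeld condition. Cancelling adjacent factors $w_iS(w_{i+1})$ shows that $V\star M$ lies in ${}_B\Z_B$, that $(v\ox m)\tl w=vw\ox m$, and that
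\[
(V\star M)\ox_B(V'\star M')=(V\ox V')\star(M\ox_BM').
\]
By Lemma \ref{lem:untwist}(1),
\begin{equation}\label{eq:homs}
\uHom_B(V\star M,V'\star M')=\Hom_E(V,V')\ox\uHom_B(M,M').
\end{equation}
The coaction on the left side depends only on the comodule structures. The action depends only on the bimodule structures, because \eqref{eq:lin} gives $(f\cdot w)(m)=S(w_1)f(w_2m)$. Hence \eqref{eq:homs} holds in $\Z$, with trivial structure on the first factor. The formulas for $\sL$ and $\sR$ then show that they act factorwise in \eqref{eq:homs}. So $Q_1=E\star Q_E$ is a coalgebra in ${}_B\Z_B$, and
\[
\Op^{Q_1}=\mathscr H\ox\Op^{Q_E}.
\]

Put $Q_0=B\ox B$, and let $\Op'=\Op^{Q_0\oplus Q_1}$ be the operad of the direct sum coalgebra. The two inclusions induce the desired maps. All three coalgebras map compatibly to $Q_E$.

Let $Q$ be any of these three coalgebras. We claim that $Q^{\bullet+1}\to B$ is a projective resolution of $(\tB,B)$-bimodules. The counit has a right $B$-linear section $t$, and $t\ox id:Q^n\to Q^{n+1}$ is a contracting homotopy. Both $Q_0$ and $Q_1$ are free bimodules of rank one: the first by Lemma \ref{lem:untwist}(3), and the second because $Q_E=A\ox B$. Applying $\sR$, we see that $Q\ox_BQ^n$ is a sum of copies of $B\ox Q^n\cong\tB\ox Q^n$. This is projective since $Q^n$ is free as a right $B$-module. The claim follows, and so both maps are quasi-isomorphisms.

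Finally, tensoring with the elements $\epsilon^{\ox n+1}$ maps $\mathscr H$ and $\Op^{Q_E}$ to their tensor product. The cup product of the images of $\phi$ and $f$ is
\[
\pm(\delta^{\mathrm{last}})^{|f|}\phi\ox(\delta^0)^{|\phi|}f,
\]
which is the Alexander-Whitney map. By the Eilenberg-Zilber theorem, multiplication is a bijection $H^\bullet(E,k)\ox HH^\bullet(A,B)\to H^\bullet_c(B)$. It is a morphism in $\Z$, and each factor maps in as a subalgebra. The first factor is invariant, hence graded central by braided commutativity \cite[Theorem 5.11]{N}. So this is an algebra isomorphism.
\end{proof}

\section{Braces and higher braided commutativity}

We return to a general $\Z$. Fix a multiplicative operad $\Op$ in $\Z$ and put $C=C(\Op)$.

\subsection{The product on the bar construction}
On $\Sigma C$ we replace $f\circ_ig$ with $(-1)^{(i-1)(|g|-1)}f\circ_ig$, where $|g|$ still denotes the arity. The new operations satisfy \eqref{eq:seq} and \eqref{eq:par} for the braiding of $\Sigma C$, with its Koszul sign. Using them, define the \emph{brace}
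\[
f\{g_1,\dots,g_m\}=\sum(\cdots(f\circ_{i_1}g_1)\cdots)\circ_{i_m}g_m.
\]
The sum is over all ways of inserting $g_1,\dots,g_m$, from left to right, into distinct inputs of $f$. We put $f\{\}=f$, and write $f\{y\}$ when the arguments form a word $y\in\BB C$. The operation $f\{g\}$ is the circle product $f\circ g$ of \cite{N}.

Let $\diamond:\BB C\ox\BB C\to\BB C$ be the coalgebra map, out of the braided tensor coalgebra, with $p(1\diamond[g])=g$, $p([f]\diamond y)=f\{y\}$, and all other projections zero. Explicitly,
\begin{equation}\label{eq:diamond}
[f_1|\cdots|f_n]\diamond y=\sum\big[y_0|f_1\{y_1\}|y_2|\cdots|f_n\{y_{2n-1}\}|y_{2n}\big].
\end{equation}
Here $y$ is cut in all ways into consecutive, possibly empty, pieces $y_i$. Its letters are moved to their places by the positive lift of the relevant shuffle.

\begin{proposition}\label{prop:hopf}
The braces satisfy
\begin{equation}\label{eq:brace}
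f\{x\}\{y\}=f\{x\diamond y\}.
\end{equation}
The complex $C$ is a dg algebra under $\cup$, and $(\BB C,\diamond,d_\BB)$ is a dg Hopf algebra in $\Z$.
\end{proposition}

\begin{proof}
Let $x=[g_1|\cdots|g_n]$ and $y=[h_1|\cdots|h_m]$. The terms on both sides of \eqref{eq:brace} are indexed by the same planar trees: each $g_i$ is attached to $f$, each $h_l$ is attached to $f$ or to some $g_i$, and both families are in left to right order.

In a term on the left, all the $g_i$ are inserted first. Move the insertion of $h_1$, then that of $h_2$, and so on, ahead of the insertions of those $g_i$ whose branches lie to its right. Each exchange is an application of \eqref{eq:par}, and contributes one positive crossing of $g_i$ with $h_l$. No pair is exchanged twice, so the total braid is the positive lift of a shuffle. Now \eqref{eq:seq} groups each $g_i$ with the elements attached to it. The result is the corresponding term on the right.

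The maps $(x\diamond y)\diamond z$ and $x\diamond(y\diamond z)$ are coalgebra maps, so it suffices to compare their projections under $p$. These agree when $x=1$. They vanish when $x$ has length at least $2$, and they agree by \eqref{eq:brace} when $x$ has length $1$. Hence $\BB C$ is a conilpotent bialgebra, and so a Hopf algebra.

The element $[\mu]$ is invariant, primitive and of degree $1$. It has square zero, since $\mu\{\mu\}=0$. So the graded commutator with $[\mu]$ is a square zero derivation and coderivation. Its only nonzero projections are
\[
\mu\{f\}-(-1)^{|f|-1}f\{\mu\}=df,\qquad\mu\{f,g\}=(-1)^{|f|}f\cup g.
\]
Thus this commutator is $-d_\BB$, and $d_\BB^2=0$ says that $C$ is a dg algebra.
\end{proof}

\subsection{The braided brace operad}
A dg braided operad is a collection of complexes of right $k\Br_n$-modules, with compositions which are equivariant for cabling \cite{fied,west}. The complexes of morphisms $C^{\ox n}\to C$ form such an operad.

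\begin{definition}
For $n\geq1$, let $\Pb(n)$ be the span of the formal composites of cup products, braces and braids with $n$ inputs, modulo those linear combinations which vanish for every multiplicative operad in every $\Z$.
\end{definition}

Apply $p$ to the Leibniz rule for $d_\BB([f]\diamond y)$. This expresses the differential of a brace through cup products and braces. So $\Pb$ is a dg braided operad. It acts on each $C(\Op)$, naturally in $\Op$.

We define terms and expressions recursively. A \emph{term} is a symbol $x\{u_1,\dots,u_m\}$, where $m\geq0$, $x$ is a variable and the $u_i$ are expressions. An \emph{expression} is a nonempty cup product of terms. Variables are distinct, and are numbered from left to right.

\begin{lemma}\label{lem:basis}
The expressions in $n$ variables form a basis of $\Pb(n)$ over $k\Br_n$.
\end{lemma}

\begin{proof}
By naturality, braids can be moved to the inputs of any composite. For spanning it therefore suffices to rewrite $u\{y\}$, where $u$ and the letters of $y$ are expressions. We induct on the number of variables in $u$. If $u=x\{y'\}$ then $u\{y\}=x\{y'\diamond y\}$. If $u=v\cup v'$ then $u\{y\}=\pm\mu\{[v|v']\diamond y\}$, which is a sum of cup products $v\{y_1\}\cup v'\{y_2\}$ preceded by braids. In either case the induction hypothesis applies to the braces produced by \eqref{eq:diamond}.

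For independence we work in $\mathscr S$. Let $B$ be the tensor algebra on $Y$ and three copies of the unit object, denoted $z$, $\langle$ and $\rangle$. It is a direct sum, over words in four letters, of tensor powers of $Y$. Choose an even $N\geq n$, and define $\xi:Y\to C^N_c(B)$ by
\[
\xi(y)(b_1\ox\dots\ox b_N)=y\langle b_1\rangle\cdots\langle b_N\rangle.
\]
Let $u$ be an expression and $\beta$ a braid. Apply $u\beta$ to $\xi^{\ox n}$, and evaluate the resulting cochain on $z\ox\dots\ox z$. In this evaluation, cochains are braided only past copies of the invariant $z$. So we obtain the morphism
\[
\textstyle\sum_w\pm\iota_w\beta:Y^{\ox n}\to B,
\]
where $w$ runs over a nonempty set of distinct words and $\iota_w$ is the inclusion of the summand $w$. Each such $w$ determines $u$: delete all occurrences of $\langle z\rangle$ and read off the bracketing. Since braids are linearly independent endomorphisms of $Y^{\ox n}$, the elements $u\beta$ are linearly independent.
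\end{proof}

The assertions of Proposition \ref{prop:hopf} amount, after applying $p$, to identities in $\Pb$. They therefore hold for any $\Pb$-algebra $C$. As the words of length one are primitive, there is a map of dg Hopf algebras
\[
\kappa:U(C)\to\BB C,\qquad f_1\cdots f_n\mapsto[f_1]\diamond\dots\diamond[f_n].
\]
By \eqref{eq:cobar}, the composite $\Omega U(C)\to\Omega\BB C\to C$ consists of chain maps
\begin{equation}\label{eq:theta}
\theta_n:\Sal_n\ox_{k\Br_n}C^{\ox n}\to C.
\end{equation}
Up to a Koszul sign, $e_\lambda$ acts as follows. Divide the inputs into blocks of sizes $\lambda_1,\dots,\lambda_r$, form the iterated circle product $(\cdots(f_1\circ f_2)\circ\cdots)\circ f_{\lambda_i}$ within each block, and take the cup product of the results.

\begin{theorem}\label{thm:deligne}
The operations \eqref{eq:theta} define a quasi-isomorphism $\Sal_n\to\Pb(n)$. Hence $\Pb(n)$ is a finite resolution of $k$ by finitely generated free $k\Br_n$-modules. The operad $\Pb$ acts on $C^\bullet_c(B)$ for every algebra $B$ in $\Z$, and for $\Z=H\mathrm{mod}$ it preserves each $C^\bullet_{c,K}(B)$.
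\end{theorem}

\begin{proof}
The last sentence follows from the definition of $\Pb$ and Proposition \ref{prop:coring}. There are finitely many expressions in $n$ variables, all of nonpositive degree. So by Lemma \ref{lem:basis} it remains to prove the first sentence.

View $F=(\Pb(n))_{n\geq1}$ as a complex in $\mathscr S$. It is the free $\Pb$-algebra on $Y$. By Lemma \ref{lem:basis}, it is free as a nonunital graded algebra on the subobject generated by the terms. Let $M=F/(F\cup F)$ be its complex of indecomposables, and let $q:\overline{\BB}F\to\Sigma M$ be the chain map induced by $p$ on words of positive length.

We claim that $q$ is a quasi-isomorphism. Filter by the total number of terms. The filtration is finite in each weight, and it reduces us to the free algebra on the complex $M$. In that case the part of the bar construction with $j\geq2$ terms is $M^{\ox j}$ tensored with the acyclic complex of compositions of $j$. This proves the claim.

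Lemma \ref{lem:basis} also shows that
\[
\Sigma Y\ox\BB F\to\Sigma M,\qquad x\ox y\mapsto q([x]\diamond y)=x\{y\}
\]
is bijective. It is a chain map, because $d_\BB[x]=0$ and $d_\BB$ is a derivation.

Now restrict $\kappa$ to $U(Y)\to\BB F$. The augmentation ideal of $U(Y)$ is $\Sigma Y\ox U(Y)$. On this ideal, the identification just made turns $q\kappa$ into
\[
id\ox\kappa:\Sigma Y\ox U(Y)\to\Sigma Y\ox\BB F.
\]
If $\kappa$ is a quasi-isomorphism in weights less than $n$, then $id\ox\kappa$ is one in weight $n$, and hence so is $\kappa$. In weight $0$ it is the identity. By induction, $\kappa$ is a quasi-isomorphism.

Filtering by the number of cobar factors, again finitely in each weight, shows that $\Omega\kappa$ is a quasi-isomorphism. So the composite $\Omega U(Y)\to\Omega\BB F\to F$ is one as well. In weight $n$ this is the map $\Sal_n\to\Pb(n)$.
\end{proof}

Maps of multiplicative operads commute with the action of $\Pb$. So Theorem \ref{thm:split} now gives the last assertion of Theorem \ref{thm:B}.

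\subsection{Operations on cohomology}
Take $\Z=H\mathrm{mod}$. The maps $\theta_n$ induce the operations of Theorem \ref{thm:A}(3). The top cell $e_{(n)}$ shows that every primitive cocycle in $U(C)$ evaluates to a cocycle in $C$. Thus the braided Lie operations of \cite{pareigis,west} act on cocycles.

For example, suppose that $f$ is a cocycle, and that the braiding of $\Sigma C$ multiplies $f\ox f$ by a primitive $\ell$-th root of unity, with $\ell\geq2$. Then $f^\ell$ is primitive, so the $\ell$-fold circle power of $f$ is a cocycle. This is an analog, available in characteristic $0$, of the power operation in \cite{tourtchine}.

\begin{corollary}
If $H$ is semisimple, there are canonical morphisms
\[
H_i\big(\Br_n;H^\bullet_c(B)^{\ox n}\big)\to H^\bullet_c(B)
\]
in $\Z$ of degree $-i$. For $i=0$ they are induced by the cup product.
\end{corollary}

\begin{proof}
Choose a chain map $s:H^\bullet_c(B)\to C^\bullet_c(B)$ in $\Z$ inducing the identity on cohomology, and compose $\theta_n$ with $id\ox s^{\ox n}$. To see that the result is independent of $s$, fix a chain map $\pi$ in the other direction which induces the identity. Then $\pi s=id$. Since $\Sal_n$ is bounded and free, $id\ox\pi^{\ox n}$ is a quasi-isomorphism. On cohomology, $id\ox s^{\ox n}$ is its inverse.
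\end{proof}

We now show that the operations are nontrivial. The argument is modelled on the embedding of Hopf algebra cohomology into Hochschild cohomology in \cite{FS}.

\begin{proposition}\label{prop:sharp}
For every finite dimensional $H$-module $X$ there are an algebra $B$ in $\Z$ and a chain map $\Sigma^{-1}X\to C^\bullet_c(B)$ for which the $\theta_n$ induce an injection
\[
\bigoplus_{n\geq1}H_\ast\big(\Br_n;(\Sigma^{-1}X)^{\ox n}\big)\to H^\bullet_c(B).
\]
\end{proposition}

\begin{proof}
Let $U=U(\Sigma^{-1}X)$, the tensor algebra on $X$. Choose $B=\bigoplus_nB_n$ with $\uHom(B_n,k)=X^{\ox n}$, so that $U\subset\uHom(B,k)$. Put $u\boxtimes v=\sR(u)\sL(v)$. This operation is associative. By Lemma \ref{lem:LR}(2) it differs by a braiding from the ordinary tensor product of functionals. So it identifies $X^{\ox a}\ox X^{\ox b}$ with $\uHom(B_a\ox B_b,k)$.

Define $\mu:B\ox B\to B$ and $\xi_x\in\uHom(B,B)$, for $x\in X$, by
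\[
u\circ\mu=u_1\boxtimes u_2,\qquad u\circ\xi_x=ux\qquad(u\in U).
\]
Both $\mu$ and $x\mapsto\xi_x$ are $H$-linear, since composition is. The coalgebra axioms for $U$ make $B$ an algebra, augmented by $\epsilon=1\in U$. Moreover,
\[
u\circ\xi_x\circ\mu=u_1(r^jx)\boxtimes r_ju_2+u_1\boxtimes u_2x=u\circ\mu\circ\big(\sR(\xi_x)+\sL(\xi_x)\big),
\]
by Lemma \ref{lem:LR}(2). Hence each $\xi_x$ is a $1$-cocycle.

Composition with $\epsilon$ is a chain map from $C^\bullet_c(B)$ to the standard complex $\Hom_k(B^{\ox\bullet},k)$. It takes cup products to $\boxtimes$, up to sign. The circle product of $1$-cochains is composition, and $\epsilon\circ\xi_{x_1}\circ\dots\circ\xi_{x_a}=x_1\cdots x_a$. So the composite
\[
\Omega U\to C^\bullet_c(B)\to\Hom_k(B^{\ox\bullet},k)
\]
sends $u^1|\cdots|u^r$ to $\pm u^1\boxtimes\dots\boxtimes u^r$. It therefore identifies the $n$-th summand of \eqref{eq:cobar} with the normalized cochains of weight $n$. The normalized complex is a direct summand of the target, and is the product of its weight components. Thus the composite is injective on cohomology.
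\end{proof}

\section{Consequences for Hopf actions}\label{sect:conseq}

Throughout this section $B=A\ast E$ with $A\neq0$.

\subsection{The comparison map and semisimplicity}

\begin{proposition}\label{prop:ss}
If $E$ is semisimple then \eqref{eq:comp} is an isomorphism. The converse holds if $E$ is finite dimensional and satisfies either of the following conditions.
\begin{enumerate}
\item For each finite dimensional module $V$, the $H^\bullet(E,k)$-module $H^\bullet(E,V)$ is finitely generated.
\item As an algebra, $E$ has a nonnegative grading with $E_0$ semisimple.
\end{enumerate}
\end{proposition}

\begin{proof}
The first claim is immediate from Corollary \ref{cor:kunneth}. For the converse, assume $H^{>0}(E,k)=0$. We must show that $k$ is projective. Under (1), $k$ has finite projective dimension, and is projective because $E$ is self-injective.

Under (2) we use the graded Cartan matrix, as in \cite{wilson}. Suppose $k$ is not projective. Let $\mathsf C(t)$ be the matrix whose columns record the graded composition factors of the indecomposable projectives in the block of $k$. We have $\mathsf C(0)=I$. None of these projectives is simple, so each has a top degree $d_i\geq1$. By self-injectivity its top degree part is its simple socle, and these socles are pairwise nonisomorphic. Thus
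\[
\mathsf C(t)=\big(\Pi+O(t^{-1})\big)\,\mathrm{diag}(t^{d_i})
\]
for a permutation matrix $\Pi$. Every entry of $\mathsf C(t)^{-1}$ therefore tends to $0$ as $t\to\infty$.

On the other hand, the minimal graded resolution of $k$ shows that the diagonal entry at $k$ is the alternating sum of the Hilbert series of the $H_n(E,k)$. By assumption this sum is $1$, a contradiction.
\end{proof}

Condition (1) is part of the conjecture of \cite{EO}; see \cite{bergh} for its status. Some finiteness assumption is necessary, since Higman's group is infinite and acyclic \cite{DV}. For arbitrary self-injective algebras, nonprojective modules without self-extensions have recently been announced \cite{tachikawa}, so a general proof should be expected to use the Hopf structure.

\subsection{Deformations and twists}
Let $L(B)$ be the dg Lie algebra of shifted, normalized Hochschild cochains on $B$. Let $L(B;E)$ be the subalgebra of cochains which are linear for the adjoint action.

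\begin{corollary}
If $E$ is semisimple then $L(B;E)\to L(B)$ is a quasi-isomorphism.
\end{corollary}

\begin{proof}
This is \cite[Theorem 4.8]{N} without cosemisimplicity. The proof given there uses cosemisimplicity only to know that $C^\bullet_{c,E}(B)\to C^\bullet_c(B)$ is a quasi-isomorphism. Corollary \ref{cor:kunneth} supplies this fact.
\end{proof}

The new cases include the function algebra $E=k^G$ of a finite group whose order is divisible by the characteristic. Our last result contains \cite[Claim 4.9]{N}.

\begin{corollary}
Let $E$ be finite dimensional and let $J\in E^\ast\ox E^\ast$ be an invertible dual cocycle. There are isomorphisms of algebras in $D^J\mathrm{mod}$
\[
H^\bullet_{c,E_J}(B_J)\cong HH^\bullet(A,B_J),\qquad H^\bullet_c(B_J)\cong H^\bullet(E,k)\ox HH^\bullet(A,B_J).
\]
\end{corollary}

\begin{proof}
Twisting is a braided monoidal equivalence $D\mathrm{mod}\to D^J\mathrm{mod}$ which takes $B$ to $B_J$ and $E$ to $E_J$. The object $\uHom_B(M,N)$ represents the functor $X\mapsto\Hom_{{}_B\Z_B}(X\ox M,N)$, where the braiding gives the left action on $X\ox M$. So the operads of Proposition \ref{prop:coring} are preserved by braided monoidal equivalences. Hence
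\[
C^\bullet_c(B_J)\cong C^\bullet_c(B)_J,\qquad C^\bullet_{c,E_J}(B_J)\cong C^\bullet(A,B)_J.
\]
The latter dg algebra is $C^\bullet(A,B_J)$ by \cite[Proposition 4.10]{N}. Now apply Theorem \ref{thm:split}, noting that $J$ acts trivially on the factor $H^\bullet(E,k)$.
\end{proof}

\end{document}
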